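# Finite covers on which Koszul cohomology maps to zero in local cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Singh and Walther answered a question of Dutta by finding normal Segre products $A$ for which the map $H^n(\mathfrak m;A)\to H^n_{\mathfrak m}(A)$, $n=\dim A$, is zero. We show that every complete local domain of dimension at least three, in any characteristic, has a finite normal extension with this property. One may replace $\mathfrak m$ by any prescribed power, and require the extension to be $\mathbb Q$-Gorenstein of any prescribed index $r\ge2$. We also answer their question on limit closures, and strengthen their Cohen–Macaulay criterion to a sharp lower bound on the kernel.

## 1. Introduction

All rings are Noetherian. Let $(A,\mathfrak m,k)$ be a local ring of dimension $n$, and let $\mathbf a=a_1,\dots,a_m$ generate an $\mathfrak m$-primary ideal. There is a natural map from Koszul to local cohomology,
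$$\varphi_{\mathbf a}\colon H^n(\mathbf a;A)\longrightarrow H^n_{\mathfrak m}(A).$$
For a system of parameters $\mathbf x$, the *limit closure* is defined by $\ker\varphi_{\mathbf x}=(\mathbf xA)^{\lim}/\mathbf xA$.

Suppose $A$ is complete and normal, and is a quotient of a Gorenstein local ring $R$ of dimension $n$. Dutta asked whether $\operatorname{Ext}^n_R(k,A)\to H^n_{\mathfrak m}(A)$ must be nonzero; see [MSW, Question 1.1].

### Previously known results

To my knowledge, the best results are the following theorems of Ma, Singh and Walther [MSW].

* **Theorem 3.2.** For certain normal Segre products over a field, $\varphi_{\mathbf a}=0$ when $(\mathbf a)=\mathfrak m$. So Dutta's question has a negative answer. These rings are not $\mathbb Q$-Gorenstein.
* **Theorem 4.1.** If $A$ is quasi-Gorenstein and $(\mathbf a)=\mathfrak m$, then $\varphi_{\mathbf a}\ne0$.
* **Theorem 3.1.** $A$ is Cohen–Macaulay if and only if $\varphi_{\mathbf a}$ is injective.

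They also ask [MSW, Question 2.2] whether a non-regular complete normal local ring can have a system of parameters with $(\mathbf xA)^{\lim}=\mathfrak m$. As they show, this condition forces Dutta's map to vanish.

Tavanfar [Ta] proved that every complete local domain has a finite normal quasi-Gorenstein extension. Thus *non*vanishing can always be achieved on a finite cover.

### New results

**Theorem A.** *Let $B$ be a complete normal local domain of dimension $n\ge3$, of any characteristic and with any residue field. Let $t\ge1$ and $r\ge2$. Then $B$ has a module-finite extension $A$, a complete normal local domain with the same residue field, such that:*

1. *$\varphi_{\mathbf a}=0$ whenever $\mathfrak m_A^t\subseteq(\mathbf a)\subseteq\mathfrak m_A$;*
2. *the class of $\omega_A$ has order exactly $r$ in $\operatorname{Cl}(A)$;*
3. *$A$ is regular at every prime lying over a regular nonmaximal prime of $B$;*
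4. *$\operatorname{rank}_BA\le 2nr(2t+1)$.*

Since normalization is finite, every complete local domain of dimension at least three has a finite normal extension satisfying (1) and (2).

For any surjection $R\to A$ of local rings, the map
$$\operatorname{Ext}^n_R(R/\mathfrak m_R^t,A)\to H^n_{\mathfrak m}(A)$$
factors through Koszul cohomology on generators of $\mathfrak m_R^t$, so it is zero by (1). The case $t=1$ answers Dutta's question in the negative, now also in mixed characteristic and for isolated singularities with $\omega_A^{(2)}\cong A$. The hypotheses $n\ge3$ and $r\ge2$ are necessary, and the linear growth in $t$ in (4) cannot be improved (§7).

**Theorem B.** *Suppose moreover that $B$ is regular, with $\mathfrak m_B=(x_1,\dots,x_n)$.*

1. *$B$ has a finite extension $C$ that is a non-regular normal local domain with an isolated singularity, such that $C\cong B\oplus\operatorname{Syz}_2^B(k)$ as a $B$-module and $(\mathbf xC)^{\lim}=\mathfrak m_C$.*
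2. *In Theorem A one can also arrange that $(\mathbf xA)^{\lim}=\mathfrak m_A$.*

This answers [MSW, Question 2.2] affirmatively, in every dimension $n\ge3$ and every characteristic.

**Theorem C.** *Let $A$ be any local ring of dimension $n$ that is not Cohen–Macaulay, and let $a_1,\dots,a_m$ generate an $\mathfrak m$-primary ideal. Then*
$$\ell(\ker\varphi_{\mathbf a})\ge m-n+1 .$$
*For all $m>n\ge1$ there are examples with equality.*

The bound given by [MSW, Theorem 3.1] is $\ell(\ker\varphi_{\mathbf a})\ge1$.

To prove Theorem A, we first pass to a cover whose punctured spectrum has a map to $\mathbb P^1$ that does not extend over the closed point. The Koszul map vanishes on high positive and negative powers of the associated line bundle. We then take three cyclic covers built from these powers.

## 2. Preliminaries

For an $A$-module $M$, let $\Phi(\mathbf a;M)$ be the image of $H^n(\mathbf a;M)\to H^n_{\mathfrak m}(M)$. It commutes with direct sums and with restriction of scalars along finite local extensions.

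If $\mathbf b$ is a further sequence in $\mathfrak m$, then $\varphi_{\mathbf a,\mathbf b}$ is the projection $H^n(\mathbf a,\mathbf b;M)\to H^n(\mathbf a;M)$ followed by $\varphi_{\mathbf a}$; see [MSW, §2]. This projection is surjective if $(\mathbf b)\subseteq(\mathbf a)$, because $(\mathbf a)$ kills Koszul cohomology. Hence
$$(\mathbf b)\subseteq(\mathbf a)\quad\Longrightarrow\quad\Phi(\mathbf a;M)\subseteq\Phi(\mathbf b;M)\tag{2.1}$$
when both ideals are $\mathfrak m$-primary.

Let $R$ be a complete normal local domain of dimension $n\ge3$. Write $U_R$ for its punctured spectrum and $R^\circ$ for the regular locus of $U_R$, which is open. For a Weil divisor $D$, let $R(D)$ be the fractional ideal of elements $f$ with $\operatorname{div}f+D\ge0$. Thus $\omega_R=R(K_R)$, and $\operatorname{Pic}U_R\subseteq\operatorname{Cl}R$.

**Lemma 2.1.** *Let $\mathbf z$ be a system of parameters of $R$ and $M$ a finite $R$-module. If every homomorphism $M\to\omega_R$ has image in $\mathbf z\omega_R$, then $\Phi(\mathbf z;M)=0$.*

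*Proof.* Every $g\colon M\to\omega_R$ induces zero on $H^n(\mathbf z;M)=M/\mathbf zM$. So $H^n_{\mathfrak m}(g)$ kills $\Phi(\mathbf z;M)$. By local duality, only $0\in H^n_{\mathfrak m}(M)$ is killed by all the maps $H^n_{\mathfrak m}(g)$. ∎

Call a finite extension $R\subseteq R'$ *good* if $R'$ is a normal local domain with the same residue field and is regular over $R^\circ$. Composites of good extensions are good.

**Lemma 2.2.** *Let $R'$ be a finite local extension of $R$ with the same residue field. If $R'$ is reflexive as an $R$-module and regular over $R^\circ$, then the extension is good.*

*Proof.* Inside $R'\otimes\operatorname{Frac}R$, the ring $R'$ is the intersection of the regular rings $R'_P$, where $P$ runs over the height one primes of $R$. So $R'$ is reduced and integrally closed in its total ring of fractions. Being local, it is a normal domain. ∎

## 3. A Bertini lemma and cyclic covers

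Keep $R$ as above. We need a local Bertini theorem for line bundles that also handles covers whose degree is divisible by the residue characteristic. The proof adapts Flenner's method [Fl] and the basic element argument of Eisenbud and Evans [EE].

**Lemma 3.1.** *Let $U\subseteq R^\circ$ be a nonempty open set, and assume one of the following.*

* *(i) $V=U$, $\mathcal N$ is a line bundle on $V$, and $N\subseteq H^0(V,\mathcal N)$ is an $R$-submodule generating $\mathcal N$.*
* *(ii) $V=\mathbb P^1_U$, $\mathcal N=\mathcal O(d)$ with $d\ge1$, and $N$ consists of the binary forms of degree $d$ with coefficients in a fixed $\mathfrak m$-primary ideal.*

*Let $s_0\in H^0(V,\mathcal N)$.*

*(a) Some $s\in s_0+N$ satisfies $s\notin\mathfrak m_v^2\mathcal N_v$ for all $v\in V$.*

*(b) In case (i), suppose $\mathcal N=\mathcal M^q$ with $q\ge2$. Then for some $s\in s_0+N$ the cyclic cover $w^q=s$ of $V$ is regular.*

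*Proof.* Put $\varepsilon=0$ in case (i) and $\varepsilon=1$ in case (ii). For $v\in V$ lying over $P\in U$, let $\delta(v)$ be the dimension of the closure of $v$ in $\mathbb P^\varepsilon_R$. Then $1\le\delta(v)\le\dim R/P+\varepsilon$, and $\delta$ decreases strictly under proper specialization.

Let $V_0=V\otimes\mathbb Q$. If the residue characteristic is $p>0$, let $V_p=V\otimes\mathbb F_p$. Every point of $V$ lies in $V_0$ or $V_p$.

**Claim.** *Let $Z$ be $V_0$ or $V_p$, and let $\mathcal F$ be a coherent sheaf on $Z$ whose fibres satisfy $\dim\mathcal F(v)\ge\delta(v)$. Let $j\colon H^0(V,\mathcal N)\to H^0(Z,\mathcal F)$ be an additive map such that $j(N)$ generates $\mathcal F$. If $Z=V_p$, assume that $j(g^ps)=g^pj(s)$ for $g\in R$. Then every coset $s_0+N$ contains an $s$ with $j(s)$ nowhere zero.*

For a list $s_0,\dots,s_l$ with $s_1,\dots,s_l\in N$, let $\rho(v)$ be the dimension of the span of the $j(s_i)$ in $\mathcal F(v)$. Start with a list whose images generate $\mathcal F$. It satisfies
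$$\rho(v)\ge\min(l+1,\delta(v))\quad\text{for all }v\in Z.\tag{$*$}$$
If $l\ge1$, we will find $\gamma_i\in R$ such that the shorter list $s_i+\gamma_is_l$ ($0\le i<l$) again satisfies $(*)$. Reaching $l=0$ proves the claim.

Call $v$ *critical* if $\rho(v)=\delta(v)\le l$. The level sets of $\rho$ are constructible, so each is a finite union of irreducible locally closed sets. By $(*)$ and the strict monotonicity of $\delta$, a critical point is the generic point of one of these sets. So there are finitely many critical points.

If $Z=V_0$, put $G=\mathbb Z$. If $Z=V_p$, choose $g\in\mathfrak m$ vanishing at no critical point, and put $G=\{g^p,g^{2p},\dots\}$. In both cases $G$ is infinite, $G$ injects into the residue field of each critical point, and $j$ commutes with multiplication by elements of $G$. We take $\gamma_i\in G$.

Shortening the list lowers $\rho$ by at most one, so $(*)$ persists at noncritical points. At a critical point, choose a nontrivial relation $\sum_{i\le l}c_i\,j(s_i)(v)=0$. The span at $v$ is unchanged provided that $\sum_{i<l}c_i\gamma_i\ne c_l$. For a finite set $G_0\subset G$, this condition excludes at most $|G_0|^{l-1}$ points of $G_0^l$. Taking $|G_0|$ larger than the number of critical points proves the claim.

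*Differentials.* Write $R=T/I$ with $T=\Lambda[[X_1,\dots,X_e]]$, where $\Lambda$ is a field or a Cohen ring. Let $\Omega$ be the quotient of $R^e$ by the gradients of the elements of $I$. The gradient induces a derivation $d\colon R\to\Omega$ whose image generates $\Omega$.

Let $\tilde P\subset T$ be the preimage of a prime $P$. The gradients of the elements of $\tilde P$ span a subspace of $k(P)^e$ of dimension at most $\operatorname{ht}\tilde P$, since $T_{\tilde P}$ is regular. If $p\in P$, the same argument applies in $T/pT$. Hence
$$\dim\Omega(P)\ge\dim R/P-1,\qquad\text{and}\qquad\dim\Omega(P)\ge\dim R/P\ \text{ if }p\in P.\tag{3.1}$$
The derivation extends to $d\colon\mathcal O_V\to\Omega_V:=(\Omega\otimes\mathcal O_V)\oplus\Omega_{V/R}$.

*Proof of (a).* Let $j\colon\mathcal N\to\mathcal J$ be the first jet map. In a local trivialization of $\mathcal N$, we have $\mathcal J=\mathcal O_V\oplus\Omega_V$ and $j(b)=(b,db)$. A transition function $\lambda$ acts by $(b,\alpha)\mapsto(\lambda b,\lambda\alpha+b\,d\lambda)$. By (3.1), $\dim\mathcal J(v)\ge\delta(v)$.

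Trivialize $\mathcal N$ near $v$ by some $s\in N$. Then $j(gs)=(g,dg)$ for $g\in R$. In case (ii), we may choose $s$ so that also $ys\in N$, where $y$ is an affine coordinate on $\mathbb P^1$ near $v$. So $j(N)$ generates $\mathcal J$.

In equal characteristic, the claim now gives $s$ with $j(s)$ nowhere zero. In mixed characteristic, apply the claim on $V_p$ to obtain $s'$, and then apply it on $V_0$ to the coset $s'+pN$. The second step does not change the jet on $V_p$. Finally, $j(s)(v)\neq0$ implies $s\notin\mathfrak m_v^2\mathcal N_v$.

*Proof of (b).* Locally the cover is $\mathcal O_{V,v}[w]/(w^q-b)$. This ring is regular if $b\in\mathfrak m_v\setminus\mathfrak m_v^2$, or if $b$ and $q$ are units. So (a) suffices unless $p\mid q$.

If $p\mid q$, use on $V_p$ the sheaf $\mathcal F=(\Omega_V\otimes\mathcal N)|_{V_p}$ instead, with $j(b\mu^q)=db\otimes\mu^q$ for a local generator $\mu$ of $\mathcal M$. This is well defined because $d(\lambda^q)=0$ on $V_p$. The fibre bound follows from (3.1), and generation follows from $j(gs)-gj(s)=dg\otimes s$.

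The claim gives $s$ with $db\ne0$ at every point of $V_p$. Applying $d$ coefficientwise to $w^q-b$ shows that this polynomial is not in the square of the maximal ideal at any point above $V_p$. So the cover is regular there. Finish on $V_0$ as in (a). ∎

For a divisor $D$, an integer $q\ge2$ and $0\neq s\in R(-qD)$, form the $\mathbb Z/q$-graded ring
$$R'=\bigoplus_{i=0}^{q-1}R(iD)w^i,\qquad w^q=s.$$
Call this cyclic cover *admissible* if $sR(qD)\subseteq\mathfrak m$ and $R'$ is regular over $R^\circ$. Admissible covers exist for all $D$ and $q$, by Lemma 3.1(b) with $s_0=0$ and $N=\mathfrak mR(-qD)$.

**Lemma 3.2.** *Let $R'$ be an admissible cover, and let $\pi\colon U_{R'}\to U_R$ be the projection.*

1. *The extension is good, and the homogeneous elements of nonzero degree lie in $\mathfrak m_{R'}$.*
2. *The map $\pi^*\colon\operatorname{Pic}U_R\to\operatorname{Pic}U_{R'}$ is injective.*
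3. *If $q=2$ and $D=K_R-T$ with $T$ Cartier on $U_R$, then $\omega_{R'}\cong H^0(U_{R'},\pi^*\mathcal O(T))$.*

*Proof.* (1) For $0<i<q$ and $f\in R(iD)$, we have $(fw^i)^q\in sR(qD)\subseteq\mathfrak m$. So $R'$ is local with the same residue field, and Lemma 2.2 applies.

(2) The module of sections of $\pi^*\mathcal O(\pm T)$ is $\bigoplus_i R(\pm T+iD)w^i$. If $\pi^*\mathcal O(T)$ is trivial, the product of these two modules contains $1$. In degree zero this gives $1\in R(T)R(-T)+sR(qD)$. Hence $R(T)$ is invertible, and so principal.

(3) Pair two elements of $\operatorname{Frac}R'$ by taking the coefficient of $w$ in their product. This identifies $\omega_{R'}=\operatorname{Hom}_R(R',R(K_R))$, as an $R'$-module, with
$$R(K_R-D)\oplus R(K_R)w=R(T)\oplus R(T+D)w.\qquad∎$$

For $T=0$, part (3) is the familiar construction of quasi-Gorenstein double covers, which goes back to Kawamata and Griffith; compare [Ta].

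## 4. Pencils

Let $C$ be a complete normal local domain of dimension $n\ge3$. A *pencil* on $C$ is a morphism $U_C\to\mathbb P^1_{\mathbb Z}$ that does not extend to $\operatorname{Spec}C$. It has the form $[1:u]$, where $0\ne u\in\operatorname{Frac}C$ and neither $u$ nor $u^{-1}$ lies in $C$.

Let $\Delta$ be the polar divisor of $u$. The pullback of $\mathcal O(1)$ is the line bundle $\mathcal L=\mathcal O(\Delta)$ on $U_C$, which is generated by $1$ and $u$. Put
$$L_e=C(e\Delta)=H^0(U_C,\mathcal L^e)\qquad(e\in\mathbb Z).$$

**Lemma 4.1.** *For all divisors $D,D'$ and every $\nu\ge1$,*
$$C(D+e\Delta)\,C(D'-e\Delta)\subseteq\mathfrak m^\nu C(D+D')\qquad\text{for }|e|\gg0.$$

*Proof.* By symmetry it suffices to treat $e>0$. Put $W=C(D+D')$ and $W_i=\{f\in W: u^if\in W\}$. Checking valuations at height one primes shows that $W_1\supseteq W_2\supseteq\cdots$ and $W_{-1}\supseteq W_{-2}\supseteq\cdots$. Both chains have intersection zero, since $u$ has a pole and a zero. By Chevalley's lemma there is $i_0$ with $W_{i_0}+W_{-i_0}\subseteq\mathfrak m^\nu W$.

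Let $X'$ be the normalization of the closure of the graph of the pencil in $\mathbb P^1_C$. It is finite over $\mathbb P^1_C$. The complement of $U_C$ in $X'$ is the closed fibre. This has dimension at most one, hence codimension at least $n-1\ge2$ by the dimension formula. So $L_e=H^0(X',\mathcal O(e))$.

By Serre's finiteness theorem, $\bigoplus_{e\ge0}L_e$ is a finite graded $C[Y_0,Y_1]$-module, where $Y_0,Y_1$ act by $1,u$. The module $\bigoplus_{e\ge0}C(D+e\Delta)$ embeds in it, and so is generated in degrees at most some $e_0$.

For $e\ge e_0$, the product in the statement is therefore spanned by the elements
$$u^ifg,\qquad f\in C(D+e_0\Delta),\quad g\in C(D'-e\Delta),\quad0\le i\le e-e_0.$$
All of these lie in $W$. If $e-e_0\ge2i_0$, then $i+i_0$ or $i-i_0$ also lies in $[0,e-e_0]$. So $u^ifg$ lies in $W_{i_0}$ or $W_{-i_0}$. ∎

The next proof uses two classical constructions: the ring of a binary form (see [Wo]), and the universal hyperplane section of an elliptic normal curve.

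**Proposition 4.2.** *Let $B$ be as in Theorem A. Then $B$ has a good extension $C$ of rank at most $n$ that carries a pencil. If $B$ is regular, one can take $C\cong B\oplus\operatorname{Syz}_2^B(k)$ as a $B$-module.*

*Proof.* We will construct a smooth projective curve $\Gamma$ over $B$ with geometrically integral fibres, a finite map $g\colon\Gamma\to\mathbb P^1_B$, and an effective Cartier divisor $X\subset\Gamma$, such that:

* $X$ contains the closed fibre $\Gamma_k$ and no other fibre;
* $X$ is regular over $B^\circ$;
* $C=H^0(X,\mathcal O_X)$ contains $B$ and is a reflexive $B$-module.

These properties suffice. Indeed, $X$ is finite over $U_B$, so the surjection $X\to\operatorname{Spec}C$ is an isomorphism over $U_B$. Since $H^0(\Gamma_k,\mathcal O)=k$, the ring $C$ is local with residue field $k$. By Lemma 2.2 it is a good extension.

The fibre $\Gamma_k$ has codimension $n>1$ in $\Gamma$, so $U_C$ is dense in $X$. If $g|_{U_C}$ extended to $\operatorname{Spec}C$, then $g(X)$ would lie in a closed subscheme finite over $B$. But $g(X)\supseteq\mathbb P^1_k$. So $g$ defines a pencil.

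*General $B$.* Let $\mathbf x$ be a system of parameters and $\Gamma=\mathbb P^1_B$. By Lemma 3.1(a), there is a form
$$F\equiv\sum_{i=1}^nx_iY_0^{i-1}Y_1^{n-i}\pmod{\mathfrak m_B\cdot(\mathbf x)}$$
whose zero scheme $X$ is regular over $B^\circ$. By Nakayama's lemma its coefficients generate $(\mathbf x)$, so $X$ contains the closed fibre and no other. The exact sequence
$$0\to B\to C\to H^1(\Gamma,\mathcal O(1-n))\to0$$
shows that $C$ is free of rank $n-1$.

*Regular $B$, with $\mathfrak m_B=(\mathbf x)$.* Let $\Gamma$ be the elliptic curve $\beta^2+\beta=\alpha^3$ if $3$ is a unit, and $\beta^2=\alpha^3-\alpha$ otherwise. Let $g$ be given by $\alpha$, and let $o$ be the origin. The line bundle $\mathcal E=\mathcal O(n\cdot o)$ is globally generated. It has a basis of sections $\sigma_1,\dots,\sigma_n$, which restricts to a basis on every fibre.

Let $X$ be the zero scheme of $\sigma=\sum x_i\sigma_i$. It contains the closed fibre and no other. At a closed point of $\Gamma$, the sequence $\mathbf x$ is part of a regular system of parameters, and some $\sigma_i$ generates $\mathcal E$. So $X$ is regular.

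The complex $R\Gamma(X,\mathcal O_X)$ is the cone of the map induced by $\sigma\colon\mathcal E^{-1}\to\mathcal O_\Gamma$, which has the form
$$B^n[-1]\longrightarrow B\oplus B[-1].$$
Its first component is zero, because $\operatorname{Ext}_B^1(B^n,B)=0$. By Serre duality, its second component is $(x_1,\dots,x_n)$. Hence $C\cong B\oplus\ker(B^n\xrightarrow{\mathbf x}B)=B\oplus\operatorname{Syz}_2^B(k)$, which is reflexive of rank $n$. ∎

**Proof of Theorem B(1).** Take $C\cong B\oplus S$ with $S=\operatorname{Syz}^B_2(k)$, as in Proposition 4.2. It has depth $2<n$, so it is not regular.

Consider the sequence $0\to S\to B^n\to\mathfrak m_B\to0$. Since $n\ge3$, we have $H^{n-1}_{\mathfrak m}(\mathfrak m_B)=0$, so $H^n_{\mathfrak m}(S)$ embeds in $H^n_{\mathfrak m}(B^n)$. As $S\subseteq\mathbf xB^n$, it follows that $\Phi(\mathbf x;S)=0$. Therefore
$$C/(\mathbf xC)^{\lim}\cong\Phi(\mathbf x;C)=\Phi(\mathbf x;B)\cong k.\qquad∎$$

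## 5. Proofs of Theorems A and B(2)

Take $C$ and its pencil from Proposition 4.2. Let $\mathbf x$ be a system of parameters of $B$. If $B$ is regular, use the elliptic construction and let $\mathbf x$ generate $\mathfrak m_B$. Put $\mathbf z=x_1^t,\dots,x_n^t$, and call a $C$-module $M$ *null* if $\Phi(\mathbf z;M)=0$.

By Lemma 4.1 there is $h\ge1$ such that
$$L_eL_{-e}\subseteq\mathfrak m_C\quad\text{and}\quad L_e\,C(K_C-e\Delta)\subseteq\mathbf z\omega_C\qquad\text{for }|e|\ge h.\tag{5.1}$$
The modules $L_e$ and $C(K_C-e\Delta)$ are $\omega_C$-duals of each other. So Lemma 2.1 gives
$$L_e\ \text{ and }\ \operatorname{Hom}_C(L_e,\omega_C)\ \text{ are null for }|e|\ge h.\tag{5.2}$$

We now construct admissible cyclic covers $C\subset C_1\subset C_2\subset A$ of degrees $r$, $2t+1$ and $2$. Assertions (3) and (4) of Theorem A then follow from Lemma 3.2(1).

### Step 1. A torsion line bundle

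Let $\Pi\subseteq L_{rh}$ be the $C$-span of $1,u,\dots,u^{rh}$. We choose sections of $\mathcal L^{rh}$ of the form
$$f_1\in1+\mathfrak m_C\Pi,\qquad f_2\in u^{rh}+\mathfrak m_C\Pi .$$
Any such sections come from binary forms congruent to $Y_0^{rh}$ and $Y_1^{rh}$ modulo $\mathfrak m_C$. These forms have no common zero on the closed fibre of $\mathbb P^1_C$, and hence none on $\mathbb P^1_C$. So the zero schemes $Z_1,Z_2\subset U_C$ of $f_1,f_2$ are disjoint.

By Lemma 3.1(a), choose $f_1$ vanishing to order at most one at each point of $C^\circ$. Then apply Lemma 3.1(b) on $C^\circ\setminus Z_1$ to the coset $f_1u^{rh}+f_1\mathfrak m_C\Pi$. This gives $f_2$ such that the cover $w^r=f_1f_2$ is regular over $C^\circ\setminus Z_1$. It is also regular over $C^\circ\cap Z_1$, where $f_1f_2$ is locally part of a regular system of parameters. In view of (5.1), the cover
$$C_1=\bigoplus_{i=0}^{r-1}L_{-2hi}\,w^i,\qquad w^r=f_1f_2,\tag{5.3}$$
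is admissible.

Let $\pi\colon U_{C_1}\to U_C$ be the projection. The zero scheme of the section $w$ of $\pi^*\mathcal L^{2h}$ is a disjoint union of Cartier divisors $E_1,E_2$ with $rE_i=\pi^*Z_i$. Put
$$\eta=\pi^*\mathcal L^h\otimes\mathcal O(-E_1).$$
Then $\eta^r$ is trivial. For $0<b<r$, the ideal of $bE_1$ is locally generated by $w^b$ and $f_1$. Since $\mathcal O(-Z_1)\cong\mathcal L^{-rh}$, we obtain an isomorphism of $C$-modules
$$H^0(U_{C_1},\eta^b)\cong\bigoplus_{0\le i<b}L_{h(b-2i-r)}\ \oplus\bigoplus_{b\le i<r}L_{h(b-2i)}.\tag{5.4}$$

All subscripts in (5.4) lie in $[-2rh,-h]$. By (5.1), this module has no $C$-linear surjection onto $C$, whereas $C_1$ has one. So $\eta$ has order exactly $r$.

### Step 2. Killing the Koszul map

Put $c=(2r+1)h$ and $q=2t+1$. Take an admissible cover of $C_1$ of degree $q$ for the divisor $c\,\pi^*\Delta$:
$$C_2=\bigoplus_{i=0}^{2t}M_iv^i,\qquad M_i=H^0(U_{C_1},\pi^*\mathcal L^{ci}).$$
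By (5.3), each $M_i$ with $i\ge1$ is a direct sum of modules $L_e$ with $e\ge h$. So these $M_i$ are null.

Put $y_1=v^t$ and $y_2=(u^cv)^t$. Both lie in $\mathfrak m_{C_2}^t$. We claim that
$$\Phi(\mathbf z,\mathbf y;C_2)=0.\tag{5.5}$$

The $y_i$ are homogeneous of degree $t$. So, with the usual shifts, the composite
$$H^n(\mathbf z,\mathbf y;C_2)\to H^n(\mathbf z;C_2)\to H^n_{\mathfrak m}(C_2)$$
is a map of $\mathbb Z/q$-graded $C_1$-modules. In each degree $i\neq0$ the second arrow is zero, because $M_i$ is null.

It remains to treat degree zero. Since $2t<q$, the degree zero strand of the Koszul complex $K^\bullet(\mathbf y;C_2)$ is
$$G^\bullet=[\,M_0\to M_t^{\oplus2}\to M_{2t}\,],$$
in cohomological degrees $0,1,2$. This is the complex of global sections of the Koszul sequence
$$0\to\mathcal O\to(\pi^*\mathcal L^{ct})^{\oplus2}\to\pi^*\mathcal L^{2ct}\to0$$
on the sections $1$ and $u^{ct}$. That sequence is exact on $U_{C_1}$, because the two sections generate $\pi^*\mathcal L^{ct}$. Hence $H^0(G^\bullet)=H^1(G^\bullet)=0$, and $H^2(G^\bullet)$ has finite length.

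Let $K^\bullet$ and $\check C^\bullet$ be the Koszul and Čech complexes on $\mathbf z$ over $C_1$. Since $n\ge3$,
$$H^n(\check C^\bullet\otimes G^\bullet)=H^{n-2}_{\mathfrak m}\big(H^2(G^\bullet)\big)=0.$$
In degree zero, our map is induced by $K^\bullet\to\check C^\bullet$ and the projection $G^\bullet\to M_0$. It therefore factors as
$$H^n(K^\bullet\otimes G^\bullet)\to H^n(\check C^\bullet\otimes G^\bullet)\to H^n(\check C^\bullet\otimes M_0),$$
and the middle term is zero. This proves (5.5).

### Step 3. Prescribing the canonical class

Write the pullback of $\eta$ to $U_{C_2}$ as $\mathcal O(T)$. Then
$$C_2(T)\cong\bigoplus_{i=0}^{2t}H^0(U_{C_1},\eta\otimes\pi^*\mathcal L^{ci}).$$
By (5.4) with $b=1$, twisted by $\mathcal L^{ci}$, this is a direct sum of modules $L_{e+ci}$ with $-2rh\le e\le-h$ and $i\ge0$. Each subscript has absolute value at least $h$. By (5.2), the module
$$M=C_2(K_{C_2}-T)\cong\operatorname{Hom}_{C_2}(C_2(T),\omega_{C_2})\cong\operatorname{Hom}_C(C_2(T),\omega_C)$$
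is null.

Let $A=C_2\oplus M$ be an admissible double cover of $C_2$ for the divisor $K_{C_2}-T$. By Lemma 3.2(3), the canonical class of $A$ is the pullback of $\eta$. By Lemma 3.2(2), it has order exactly $r$. This proves (2).

By (5.5) and (2.1),
$$\Phi(\mathbf z,\mathbf y;A)=\Phi(\mathbf z,\mathbf y;C_2)\oplus\Phi(\mathbf z,\mathbf y;M)=0.$$
Since $(\mathbf z,\mathbf y)\subseteq\mathfrak m_A^t$, another application of (2.1) gives (1). This completes the proof of Theorem A.

Finally, $A$ is the direct sum of $C$ and null $C$-modules. By (2.1), $\Phi(\mathbf x;-)$ vanishes on null modules. So if $B$ is regular, Theorem B(1) gives
$$A/(\mathbf xA)^{\lim}\cong\Phi(\mathbf x;A)=\Phi(\mathbf x;C)\cong k.$$
This proves Theorem B(2). ∎

## 6. Proof of Theorem C

We use the syzygy theorem: *over a regular local ring $Q$, a finite nonfree module $N$ with $\operatorname{depth}N_P\ge\min(j,\operatorname{ht}P)$ for all primes $P$ has rank at least $j$.* It is due to Evans and Griffith [EG] in equal characteristic, and follows in general from Hochster [Ho] and André [An]. The link between such natural maps and free summands of syzygies appears in work of Dutta; see [Du].

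We may assume that $A$ is complete. Choose a complete discrete valuation ring $(W,\varpi)$ and a local map $W\to A$ inducing an isomorphism of residue fields. One may take a Cohen ring, or $k[[\varpi]]$ with $\varpi\mapsto0$. Then $A$ is a finite module over $Q=W[[T_1,\dots,T_m]]$ via $T_i\mapsto a_i$.

Put $c=m-n$, and let $F$ be the minimal free resolution of $A$ over $Q$. Write
$$N=\operatorname{im}(F_{c+1}\to F_c)=Q^f\oplus N',$$
where $N'$ has no nonzero free summand. Since $A$ is not Cohen–Macaulay, $\operatorname{pd}_QA=m+1-\operatorname{depth}A>c+1$. So $N'\ne0$. As $N'$ is a summand of a $(c+1)$-st syzygy, the syzygy theorem gives $\operatorname{rank}N'\ge c+1$.

We have $H^n(\mathbf a;A)=H_c(F\otimes_QW)$. All homology of $F\otimes W$ has finite length, and $A$ is a torsion $Q$-module. So $F\otimes\operatorname{Frac}W$ and $F\otimes\operatorname{Frac}Q$ are both exact, and their differentials have the same ranks.

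Consequently the cycles $Z_c\subseteq F_c\otimes W$ form a direct summand of rank equal to $\operatorname{rank}N$. By minimality, the boundaries lie in $\varpi Z_c$. Thus $H^n(\mathbf a;A)$ is a direct sum of exactly $\operatorname{rank}N$ nonzero cyclic torsion $W$-modules. Its submodule $\Sigma$ killed by $\varpi$ therefore has length $f+\operatorname{rank}N'$.

By the long exact Koszul sequence, $\Sigma$ is the image of $H^n(\mathbf a,\varpi;A)$. Hence $\varphi_{\mathbf a}(\Sigma)=\operatorname{im}\varphi_{\mathbf a,\varpi}$. The sequence $T_1,\dots,T_m,\varpi$ is a regular system of parameters of $Q$. So $\varphi_{\mathbf a,\varpi}$ is the map
$$N\otimes k=\operatorname{Tor}^Q_{c+1}(A,k)\longrightarrow\operatorname{Tor}^Q_{c+1}(A,E)\subseteq N\otimes E$$
induced by the inclusion of $k$ in its injective hull $E=H^{m+1}_{\mathfrak m_Q}(Q)$.

The map $N'\otimes k\to N'\otimes E$ is Matlis dual to $\operatorname{Hom}(N',Q)\to\operatorname{Hom}(N',k)$. The latter is zero, because $N'$ has no free summand. So $\varphi_{\mathbf a}(\Sigma)$ has length at most $f$, and
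$$\ell(\ker\varphi_{\mathbf a})\ge\operatorname{rank}N'\ge c+1.$$

For equality, let $c,n\ge1$, let
$$A=k[[X_1,\dots,X_c,Y_1,\dots,Y_n]]/\big((X_1,\dots,X_c)^2,\ X_1Y_1\big),$$
and let $\mathbf a$ consist of all the variables. If $n=1$, then $H^0_{\mathfrak m}(A)=kX_1$ and $A/kX_1$ is Cohen–Macaulay. The long exact sequence gives $\ker\varphi_{\mathbf a}\cong H^1(\mathbf a;k)=k^{c+1}$.

Adjoining a power series variable to both the ring and the sequence leaves the source of $\varphi$ unchanged and embeds the old target in the new one. So the kernel has length $c+1$ for every $n$. ∎

## 7. Sharpness of Theorem A

**Dimension.** A normal local ring of dimension $n\le2$ is Cohen–Macaulay. Then $H^n(\mathfrak m;A)$ is nonzero, and it injects into $H^n_{\mathfrak m}(A)$ by [MSW, Theorem 3.1]. So $n\ge3$ is necessary.

**Index.** If $r=1$, then $A$ is quasi-Gorenstein and the map is nonzero by [MSW, Theorem 4.1]. So that theorem extends to no other canonical index.

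**Rank.** Let $B=k[[\mathbf x]]$ with $\operatorname{char}k=0$, and let $A\supseteq B$ be a finite extension domain of rank $e$. For $y\in\mathfrak m_A$, the ring $B[y]$ is local, so the minimal polynomial of $y$ is a power of the variable modulo $\mathfrak m_B$. Thus $y^e\in\mathbf xA$, and polarization gives $\mathfrak m_A^e\subseteq\mathbf xA$.

The trace splits $B\to A$, so $\varphi_{\mathbf x}\ne0$ on $A$. Hence Theorem A(1) forces $e>t$. The rank must therefore grow at least linearly in $t$.
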